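\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\less}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\dfn}[1]{\textsl{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bI}{\mathbf{I}}

\title{Dominating Hadwiger's Conjecture holds fractionally\\ up to a factor of $O((\log\log t)^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has a dominating $K_t$ minor if it has pairwise disjoint non-empty connected subgraphs $T_1,\dots,T_t$ such that each $T_i$ contains a neighbor of every vertex of every later $T_j$. The Dominating Hadwiger's Conjecture predicted that graphs without such a minor are $(t-1)$-colorable. It was recently disproved, and it is not known whether a linear bound holds instead. The best published bound, even for fractional coloring, is $O(t(\log t)^2)$. It comes from average degree, which cannot give a bound of smaller order than $t\log t$. We prove that every graph with no dominating $K_t$ minor has fractional chromatic number $O(t(\log\log t)^2)$. This extends the theorem of Reed and Seymour to dominating minors, up to a factor of $O((\log\log t)^2)$. The main tool is a smoothed weighted independence number whose expectation does not increase when light parts of the graph are sampled and reweighted.
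\end{abstract}

\section{Introduction}

We consider only finite simple graphs, and all logarithms are natural. For a graph $G$ and $X\subseteq V(G)$, we write $G[X]$ for the subgraph induced by $X$, and $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. We call $X$ \dfn{connected} if $G[X]$ is connected, and we identify a component with its vertex set. Two disjoint sets are \dfn{anticomplete} if no edge joins them. For a real function $w$ on $X$, let $w(X):=\sum_{v\in X}w(v)$, and let $\alpha_w(X)$ be the maximum of $w(I)$ over all independent sets $I\subseteq X$. By linear programming duality, the \dfn{fractional chromatic number} $\chi_f(G)$ is the least $q$ such that $w(V(G))\le q\,\alpha_w(V(G))$ for all $w\ge0$. Let $[n]:=\{1,\dots,n\}$.
\medskip

A \dfn{$K_t$ minor} in $G$ consists of $t$ pairwise disjoint non-empty connected sets, no two of which are anticomplete. The questions studied here go back to the following conjecture.

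\begin{conj}[Hadwiger's Conjecture~\cite{Had43}]\label{c:HC}
If $G$ has no $K_t$ minor, then $\chi(G)\le t-1$.
\end{conj}

Conjecture~\ref{c:HC} is true for $t\le6$ (see~\cite{RST93}), but counterexamples for large $t$ were found in 2026~\cite{OAI26}. It is nevertheless true up to a constant factor. For fractional coloring this was proved by Reed and Seymour~\cite{RS98}, who showed that $\chi_f(G)\le2(t-1)$ whenever $G$ has no $K_t$ minor. For ordinary coloring it was proved much later by Norin and Steiner~\cite{NS26}, following work of Norin, Postle and Song~\cite{NPS23}, Delcourt and Postle~\cite{DP25}, and others. See Postle and Wood~\cite{PW26} for an explicit constant and the recent history.
\medskip

Illingworth and Wood~\cite{IW24} defined a \dfn{dominating $K_t$ minor} to be a sequence $(T_1,\dots,T_t)$ of pairwise disjoint non-empty connected sets with $T_j\subseteq N(T_i)$ whenever $i<j$. They asked whether the following holds.

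\begin{conj}[Dominating Hadwiger's Conjecture~\cite{IW24}]\label{c:dHC}
If $G$ has no dominating $K_t$ minor, then $\chi(G)\le t-1$.
\end{conj}

Conjecture~\ref{c:dHC} holds for $t\le5$~\cite{IW24,D4CT}, and Song and Tibbetts~\cite{ST25} proved it for $2K_2$-free graphs. Illingworth and Steiner~\cite{IS26} then disproved it in general. It remains to decide whether it too is true up to a constant factor, and much less is known about this than for ordinary minors. Gir\~ao, Norin, Tamitegama and Tan~\cite{GNTT26} showed that graphs with no dominating $K_t$ minor have average degree $O(t(\log t)^2)$. To our knowledge this gives the best published bound on both $\chi$ and $\chi_f$. Random graphs show that the average degree can be of order $t\log t$~\cite{IW24}, so this approach cannot come close to a linear bound. Extending an argument of Duchet and Meyniel~\cite{DM82}, Illingworth and Wood~\cite{IW24} also found an independent set of size at least $|V(G)|/(2t-2)$ in every such graph. This is the Reed--Seymour inequality for constant weights. We obtain a nearly linear bound for all weights.

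\begin{thm}\label{t:main}
There is an absolute constant $C$ such that, for every $t\ge3$, every graph $G$ with no dominating $K_t$ minor satisfies
\[\chi_f(G)\le C\,t\,(\log\log t)^2.\]
\end{thm}

Complete graphs show that Theorem~\ref{t:main} is best possible apart from the factor $C(\log\log t)^2$. We do not know whether this factor can be replaced by a constant. Our argument is specific to fractional coloring and does not improve the general bound on $\chi(G)$.
\medskip

The proof of Theorem~\ref{t:main} occupies Section~\ref{s:main}. The \dfn{dominating Hadwiger number} $h_d(G)$ is the largest order of a dominating clique minor in $G$, and is zero for the graph with no vertices. If $T$ is non-empty and connected, then
\begin{equation}\label{e:step}
h_d(G[N(T)])\le h_d(G)-1.
\end{equation}
In the spirit of~\cite{DM82,RS98}, we repeatedly remove a connected dominating set whose weight is not much larger than $\alpha_w$. The obstacle is a connected set of light vertices all of whose neighbors are heavy, because reaching it costs a heavy vertex. There may be very many such sets, so we keep only a random sample of them and scale up their weights. This must be done at every scale of weights and after every removal, and each round of sampling may increase $\alpha_w$. We therefore replace $\alpha_w$ by a nested version of the free energy of the hard-core model, in which earlier choices are occasionally forgotten. This function approximates $\alpha_w$ within a constant factor, and sampling does not increase its expectation (Claims~\ref{cl:approx}--\ref{cl:reduce}).

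Three other ideas are borrowed. Random sets were used to build dominating minors in~\cite{IW24,GNTT26}. Carrying a small boundary set in order to exclude small separators follows Mader~\cite{Mader72} and Gir\~ao and Narayanan~\cite{GN22}. The use of a slowly varying correction term in an extremal choice is in the spirit of Koml\'os and Szemer\'edi~\cite{KS96}.
\medskip

We end the introduction with a lemma that will limit the number of scales. Its proof adapts the maximal-set argument in~\cite[Section~3.1]{GNTT26}.

\begin{lem}\label{l:unbalanced}
Let $t\ge3$ and $0\le s\le t$ be integers, and let $A,B\subseteq V(G)$ be disjoint. If $|A|>(12t)^s|B|$ and every vertex in $A$ has at least $3s$ neighbors in $B$, then $h_d(G)\ge s+1$.
\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being clear. Let $s\ge1$ and $\rho:=(12t)^s$. We may assume that $G$ is bipartite with parts $A,B$ and that every vertex in $A$ has degree exactly $3s$. Deleting a vertex in $B$ of degree at most $\rho$, together with its neighbors, preserves the hypotheses. So we may assume that all degrees in $B$ exceed $\rho$.

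Choose a maximal non-empty $S\subseteq B$ such that $S\cup N(S)$ is connected and the degrees in $S$ sum to at most $2|N(S)|$. Let $A_1:=N(S)$ and $B':=N(A_1)\less S$. By maximality, each vertex in $S\cup B'$ has more than half of its neighbors in $A_1$. Hence $|S\cup B'|<6s|A_1|/\rho\le|A_1|/6$. Adding at most $|S\cup B'|$ vertices of $A_1$ to $S$, we obtain a connected set $T$ with $B'\subseteq N(T)$. Let $A'$ consist of the vertices in $A_1\less T$ with at most three neighbors in $S$. At most a third of the vertices in $A_1$ have four or more neighbors in $S$, so $|A'|\ge|A_1|/2>(12t)^{s-1}|B'|$. Since $A'\cup B'\subseteq N(T)$, the result follows from the induction hypothesis and~\eqref{e:step}.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We may assume that $t$ is sufficiently large. All implied constants are absolute. Let
\[L:=\log t,\qquad \ell:=\log L,\qquad k:=\lceil10^8t\ell^2\rceil,\qquad M:=t^2.\]
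We show that $h_d(G)\le t$ implies $\chi_f(G)\le160k$. Suppose not, and take a counterexample $G$ with as few vertices as possible. Then $\chi_f(G)\le160k+1$. Thus, in every subgraph of $G$,
\begin{equation}\label{e:crude}
w(X)\le200k\,\alpha_w(X)\quad\text{for all vertex sets $X$ and all $w\ge0$.}
\end{equation}

\begin{claim}\label{cl:levels}
There exist $A\subseteq V(G)$ and $\lambda:A\to[M]$ such that $w:=2^{-\lambda}$ satisfies $w(A)>5k\,\alpha_w(A)$.
\end{claim}

\begin{proof}
Suppose not, and consider any non-negative weighting $w^*$ of $G$. Discard the vertices of weight zero and round the other weights down to powers of two. Call the new weighting $w$, its total $\Omega$, and let $V_i$ be the set of vertices of weight $2^{-i}$. Let $V_i'$ consist of the vertices in $V_i$ with at least $3t$ neighbors in $\bigcup_{j\le i-M}V_j$. By Lemma~\ref{l:unbalanced},
\[\sum_iw(V_i')\le(12t)^t\sum_i2^{-i}\sum_{j\le i-M}|V_j|=(12t)^t2^{1-M}\Omega\le\Omega/2.\]
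Delete all the sets $V_i'$. Group the indices into blocks of $M$ consecutive integers, and keep every other block so that weight at least $\Omega/4$ remains. Each remaining vertex has fewer than $3t$ neighbors in earlier blocks.

By assumption, every vertex set $X$ within one block satisfies $w(X)\le5k\,\alpha_w(X)$. So in each block we can greedily find $5k$ disjoint independent sets, possibly empty, covering at least half of its weight. Choose one of them uniformly at random, independently for each block, and discard every chosen vertex with a chosen neighbor in an earlier block. A chosen vertex is discarded with probability at most $3t/(5k)\le1/2$. What remains is independent and has expected weight at least $\Omega/(80k)\ge w^*(V(G))/(160k)$. Hence $\chi_f(G)\le160k$, a contradiction.
\end{proof}

We now define the smoothed independence number. Let $H$ be a subgraph of $G$, and let $A\subseteq V(H)$ be a set in which each vertex $v$ has a \dfn{level} $\lambda(v)\in[M]$, a \dfn{weight} $w(v)>0$ and a real \dfn{reward} $r(v)\le w(v)$. From now on adjacency is taken in $H$. A \dfn{scheme} on $A$, and its \dfn{value} $Y_A(D)$ for each set $D\subseteq V(H)$ of forbidden vertices, are defined recursively. We write $Y_A:=Y_A(\es)$.

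A scheme consists of a number $c>0$, a set of \dfn{main} vertices, and a partition of the other vertices of $A$ into \dfn{boxes}. Each box has a level in $[M]$ and carries a scheme of its own, with the same $\lambda$, $w$ and $r$. Let
\[w_i:=c\,2^{-i},\qquad\tau_i:=\frac{w_i}{10L},\qquad b_i:=\frac{\tau_i}{400}.\]
We require the following for each $i\in[M]$.
\begin{enumerate}
\item[(S1)] Every main vertex of level $i$ has weight $w_i$.
\item[(S2)] If $F$ is a box of level $i$, then all vertices and boxes of $F$ have level greater than $i$, and every vertex in $N(F)\cap A$ is a main vertex of level at most $i$.
\item[(S3)] If $F$ is a box of level $i$, then $Y_F\le b_i$.
\end{enumerate}
Let $p_0:=9/10$ and $p_j:=(2/3)^j/20$ for $j\ge1$. Then $\sum_jp_j=1$ and $\sum_jjp_j=3/10$. For a sequence $\bI$ of vertex sets, let $N(\bI)$ be the neighborhood of their union. Let $\bI^j$ be obtained from $\bI$ by \dfn{forgetting} its last $j$ entries, that is, by replacing them with $\es$; if there are fewer than $j$ entries, all are forgotten. Fix $D$, put $X_{M+1}:=0$, and for $i=M,\dots,1$ define
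\begin{align}
W_i(\bI)&:=\sum_{j\ge0}p_jX_{i+1}(\bI^j)-\sum_Fb_i\log\sum_{j\ge0}p_j\exp\Big(-\frac{Y_F(D\cup N(\bI^j))}{b_i}\Big),\label{e:W}\\
X_i(\bI)&:=\tau_i\log\sum_I\exp\Big(\frac{r(I)+W_i(\bI,I)}{\tau_i}\Big).\label{e:X}
\end{align}
In~\eqref{e:W}, the sequence $\bI$ has length $i$ and $F$ ranges over the boxes of level $i$. In~\eqref{e:X}, it has length $i-1$, and $I$ ranges over the independent sets, including $\es$, of main vertices of level $i$ that avoid $D\cup N(\bI)$. Finally, $Y_A(D)$ is $X_1$ evaluated at the empty sequence.
\medskip

We record some facts, each of which follows by induction along the recursion. All these functions are non-negative, and $Y_A>0$ if $A\ne\es$. They do not increase when $D$ or an entry of $\bI$ is enlarged, when a reward is lowered, or when a vertex is deleted. In particular, deleting vertices or lowering rewards leaves a scheme. For $U\subseteq A$ we write $Y_U(D)$ for the value of the scheme restricted to $U$. If $U$ lies in a box, then restricting the scheme of that box gives the same value. Multiplying $w$, $r$ and all the numbers $c$ by a positive constant multiplies the value by that constant.

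Let $A_i$ consist of the main vertices of level at least $i$ and the vertices of the boxes of level at least $i$. A \dfn{part} of $A_i$ is a set $U\subseteq A_i$ that is anticomplete to $A_i\less U$ and contains each box that it meets. Let $X_i^U$ be the function $X_i$ computed after deleting $A_i\less U$. Then, for every part $U$,
\begin{equation}\label{e:part}
X_i=X_i^U+X_i^{A_i\less U}\qquad\text{and}\qquad Y_U(D\cup N(\bI))\le X_i^U(\bI)\le Y_U.
\end{equation}
Indeed, the sum in~\eqref{e:X} factorizes, and~\eqref{e:W} is linear in $X_{i+1}$. The inequalities follow from monotonicity, because the lower bound is the result of never forgetting $\bI$.

A \dfn{run} of the scheme is the following random process. At each level $i$, choose a set $I_i$ with probability proportional to its term in~\eqref{e:X} and append it to the current sequence. Then forget the last $j$ entries, where $j$ has distribution $(p_j)$ and is independent of all previous choices.

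\begin{claim}\label{cl:approx}
Every scheme satisfies $\alpha_r(A)\le Y_A\le2\alpha_w(A)$.
\end{claim}

\begin{proof}
By monotonicity, $W_i(\bI)\ge X_{i+1}(\bI)+\sum_FY_F(D\cup N(\bI))$, and $X_i(\bI)\ge r(I)+W_i(\bI,I)$ for each admissible $I$. Hence $Y_A(D)\ge\alpha_r(A\less D)$ by induction.

For the upper bound we show, by induction on the depth of nesting of boxes, that there is a random independent set $J\subseteq A\less D$ with
\[Y_A(D)\le\tfrac{13}{7}\,\E\,w(J)+w(A)/t^3.\]
This suffices by~\eqref{e:crude}. Consider a run. Let $\eta_i$ be the entropy of $I_i$ given the earlier choices, and for a box $F$ let $\bI_F$ be the sequence just after the forgetting at the level of $F$. The right side of~\eqref{e:X} equals the expectation of $r(I_i)+W_i(\bI,I_i)$ plus $\tau_i\eta_i$. Applying Jensen's inequality to the box terms in~\eqref{e:W} gives
\[Y_A(D)\le\sum_i\E\big(r(I_i)+\tau_i\eta_i\big)+\sum_F\E\,Y_F(D\cup N(\bI_F)).\]
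Suppose there are $n_i$ main vertices of level $i$. Comparing with the distribution in which a subset $I$ has probability proportional to $t^{-3|I|}$, we get $\E\eta_i\le3L\,\E|I_i|+n_i/t^3$. So the $i$-th term of the first sum is at most $\frac{13}{10}\E\,w(I_i)+n_iw_i/t^3$. Once chosen, $I_i$ is later forgotten with probability at most $\sum_jjp_j=3/10$. Let $J$ be the union of the sets $I_i$ that are never forgotten and of the random independent sets in $F\less(D\cup N(\bI_F))$ given by induction. Then $J$ is independent by~(S2), and has the required expected weight.
\end{proof}

The next claim is the reason for introducing forgetting.

\begin{claim}\label{cl:concave}
Fix $D$ and a box $F$ of level $i$, and regard the numbers $y(\bI):=Y_F(D\cup N(\bI))$ in~\eqref{e:W} as variables in $[0,b_i]$. Then $Y_A(D)$ is a non-decreasing concave function of $y$.
\end{claim}

\begin{proof}
Monotonicity is clear. We differentiate twice in an arbitrary direction $\Delta$. Let $g(\bI)$ be the contribution of $F$ to $W_i(\bI)$, and let $(q_j)$ be the probability distribution proportional to $p_j\exp(-y(\bI^j)/b_i)$. Then $q_j\ge p_j/e$, and
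\[g'(\bI)=\sum_jq_j\Delta(\bI^j),\qquad g''(\bI)=-\frac{V(\bI)}{b_i},\qquad\text{where } V(\bI):=\sum_jq_j\big(\Delta(\bI^j)-g'(\bI)\big)^2.\]
Let $\bI$ be the sequence of a run just after $I_i$ is appended. For $h\le i$, condition on everything before the choice of $I_h$, and let $V_h$ be the variance of $\E(g'(\bI)\mid I_h)$. Differentiating~\eqref{e:W} and~\eqref{e:X} shows that the second derivative of $Y_A(D)$ is
\[-\frac{\E\,V(\bI)}{b_i}+\sum_{h\le i}\frac{\E\,V_h}{\tau_h}.\]
Let $j:=i-h+1$. Under the above conditioning, $\bI^j$ is determined by the numbers of entries forgotten at levels $h,\dots,i-1$, so it is independent of $I_h$. Subtracting $\Delta(\bI^j)$ from $g'(\bI)$ therefore does not change $V_h$. It follows that
\[\E\,V_h\le\E\big(g'(\bI)-\Delta(\bI^j)\big)^2\le\frac{e}{p_j}\,\E\,V(\bI).\]
Since $\tau_h=2^{j-1}\tau_i$ and $\sum_{j\ge1}e/(2^{j-1}p_j)=120e<400$, the second derivative is at most zero.
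\end{proof}

We call a scheme \dfn{reduced} if the following hold for each $i\in[M]$.
\begin{enumerate}
\item[(R1)] Every box $F$ of level $i$ is connected, has a reduced scheme, and satisfies $Y_F=b_i$.
\item[(R2)] Every component $U$ of $H[A_{i+1}]$ with a main neighbor of level $i$ satisfies $Y_U>b_i$.
\end{enumerate}
A \dfn{resampling} multiplies $w(v)$ and $r(v)$, for each $v\in A$, by a random number $\xi(v)\ge0$ with $\E\,\xi(v)=1$, and deletes $v$ if $\xi(v)=0$. The numbers $\xi(v)$ need not be independent. The levels of the vertices do not change.

\begin{claim}\label{cl:reduce}
For every scheme on $A$ there are a resampling and a random reduced scheme on the surviving set $A'$ whose value $Y'$ satisfies $\E\,Y'_{A'}(D)\le Y_A(D)$ for all $D$.
\end{claim}

\begin{proof}
We use induction on the depth of nesting. For $i=M,\dots,1$ in turn, we perform two operations. At the start of stage $i$, conditions (R1) and (R2) hold at all levels greater than $i$.

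First, let $U$ be any component of $H[A_{i+1}]$ that violates~(R2). Then $U$ is a part of $A_{i+1}$, and the scheme restricted to $U$ is reduced. Make $U$ a box of level $i$. By~\eqref{e:part}, its old contribution to $W_i(\bI)$ is at least $\sum_jp_jY_U(D\cup N(\bI^j))$. By Jensen's inequality this is at least its new contribution. So no value $Y_A(D)$ increases. Do this for every such $U$.

Second, we treat the boxes $F$ of level $i$ one at a time. Apply the induction hypothesis to $F$, unless its scheme is already reduced. Let $F_1,\dots,F_q$ be the components of the outcome and $m_1,\dots,m_q$ their values. By~\eqref{e:part} values add over components, so $\E\sum_am_a\le b_i$. We now change the distribution. Select an outcome together with one of its components $F_a$, with probability equal to $m_a/b_i$ times the probability of that outcome. Keep only $F_a$, and scale it by $b_i/m_a$. With the remaining probability, delete $F$ altogether.

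The factors $m_a/b_i$ and $b_i/m_a$ cancel in expectations. So this is a resampling, and for each forbidden set the expected value of the box does not increase. The new box, if there is one, satisfies~(R1), and all its values lie in $[0,b_i]$. By Claim~\ref{cl:concave} and Jensen's inequality, the expectation of $Y_A(D)$ does not increase. Now (R1) and (R2) hold at all levels from $i$ on, which completes the stage.
\end{proof}

We next define the potential used in the main induction. A \dfn{piece} of $A$ is a component of $H[\{v\in A\mid\lambda(v)\ge i\}]$ for some $i$. The \dfn{head} $U^\circ$ of a piece $U$ is its set of vertices of least level. Any two pieces are either nested, or disjoint and anticomplete. The heads partition $A$, and each vertex lies in at most $M$ pieces. Every vertex in $N(U)\cap A$ lies in the head of a piece that properly contains $U$. The smallest piece properly containing $U$, if there is one, is the \dfn{parent} of $U$, and $U$ has a neighbor in its head. Let
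\[\varphi(x,y):=x\log(ey/x)\qquad\text{and}\qquad\mathcal E(A):=\sum_{U}\varphi(w(U^\circ),w(U)),\]
where the sum is over all pieces and $\varphi(0,y):=0$. On $0\le x\le y$, the function $\varphi$ is non-decreasing in each variable, concave and homogeneous, and hence superadditive. So deleting vertices or edges does not increase $\mathcal E(A)$, and
\begin{equation}\label{e:ent}
\mathcal E(A)\le w(A)\log(eM)\le3L\,w(A),\qquad\varphi(x,y-u)\le\varphi(x,y)-ux/y.
\end{equation}

Let $\kappa$ and $\nu$ be the powers of two with $k/(800\ell)<\kappa\le k/(400\ell)$ and $kL\le\nu<2kL$. Let $\mathcal M$ be the set of powers of two in $[\kappa,\nu]$, so that $|\mathcal M|\le2\ell$. For $0\le z\le\kappa$, let
\begin{gather*}
f_z(n):=(\kappa-z)\min(n,\nu)+\sum_{m=1}^{2\kappa}\min(n,m)+4\kappa\sum_{m\in\mathcal M}\min(n,m),\\
\beta_z(A):=\int_0^\infty f_z\big(|\{v\in A\mid w(v)\ge y\}|\big)\,dy.
\end{gather*}
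The term $\min(n,m)$ contributes to $\beta_z(A)$ the largest weight of a set of at most $m$ vertices. Thus $\beta_z$ is convex in $w$ and subadditive in $A$.

A \dfn{state} consists of a subgraph $H$ of $G$, a partition $V(H)=A\cup Z$ with $|Z|\le\kappa$, and levels, weights, rewards and a scheme on $A$. The vertices of $Z$ have no weights. For an integer $0\le s\le t$, let $k_s:=k(1+s/t)$ and
\[\Psi:=3r(A)-2w(A)+\frac4k\Big(\sum_{v\in A}w(v)\,|N(v)\cap Z|+\beta_{|Z|}(A)\Big)-\frac{\mathcal E(A)}{30L},\qquad\Phi_s:=\Psi-k_sY_A.\]

\begin{claim}\label{cl:psi}
Deleting $v\in A$ decreases $\Psi$ by at most $3r(v)-\frac95w(v)\le\frac65w(v)$. A resampling does not decrease the expectation of $\Psi$.
\end{claim}

\begin{proof}
Deleting $v$ decreases the expression in large parentheses by at most $(4+8\ell)\kappa\,w(v)\le k\,w(v)/20$, and does not increase $\mathcal E(A)$. This gives the first statement. After a resampling with new weights $w'$, the new $\mathcal E$ is at most $\sum_U\varphi(w'(U^\circ),w'(U))$, summed over the old pieces. This sum is concave in $w'$, while $\beta_{|Z|}$ is convex and the other terms of $\Psi$ are linear. The second statement follows from Jensen's inequality.
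\end{proof}

We say that a state is \dfn{$s$-bad} if $h_d(H)\le s$ and $\Phi_s>0$. Take $A$ and $w$ from Claim~\ref{cl:levels}, with $H:=G[A]$, $r:=w$ and no boxes. By~\eqref{e:ent} and Claim~\ref{cl:approx}, $\Phi_t\ge\frac9{10}w(A)-4k\,\alpha_w(A)>0$. So a $t$-bad state exists.

Choose an $s$-bad state with $s$ minimum, subject to that with $|A|$ minimum, and then with $|V(H)|+|E(H)|$ minimum. Then $A\ne\es$ and $s\ge1$. By Claims~\ref{cl:reduce} and~\ref{cl:psi}, we may assume that its scheme is reduced. This state is fixed for the rest of the proof. We write $\alpha(U):=\alpha_w(U)$ and $\alpha:=\alpha(A)$. Note that $\sum_U\alpha(U)\le\alpha(P)$ for any family of pairwise disjoint pieces $U$ inside a piece $P$. Since distinct pieces with the same least level are disjoint,
\begin{equation}\label{e:all}
\sum_{U\subseteq P}\alpha(U)\le M\alpha(P),
\end{equation}
where the sum is over all pieces inside $P$.

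\begin{claim}\label{cl:basic}
The following hold.
\begin{enumerate}
\item[(a)] We have $r\ge w/2$, the set $A$ is connected, and each vertex in $Z$ has more than $\nu$ neighbors in $A$.
\item[(b)] Each piece $P$ with least level $i$ is a part of the set $A_i$ of some scheme, which is either the scheme on $A$ or one nested in it. The vertices of $P^\circ$ are main vertices of that scheme and have the largest weight in $P$.
\item[(c)] Each piece $U\ne A$ has a neighbor in $A$ of weight at most $8000L\,\alpha(U)$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) By Claim~\ref{cl:psi}, deleting a vertex with $r(v)<w(v)/2$ does not decrease $\Phi_s$. If $A$ is not connected, then its components, each taken with $Z$, give states whose potentials $\Phi_s$ have a positive sum. If $z\in Z$ has at most $\nu$ neighbors in $A$, then $w(N(z)\cap A)\le\beta_{|Z|-1}(A)-\beta_{|Z|}(A)$, so deleting $z$ does not decrease $\Phi_s$. Each case contradicts minimality.

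(b) By (S2), a box of level less than $i$ either contains $P$ or is disjoint from it. Pass to such a box containing $P$ for as long as there is one. In the last scheme reached, $P$ is a component of $H[A_i]$, and it is a part because boxes are connected. The vertices of $P^\circ$ are main by~(S2), so they have weight $w_i$. A vertex $v$ in a box $F\subseteq P$ satisfies $w(v)\le2r(v)\le2Y_F\le2b_i<w_i$, by (a) and Claim~\ref{cl:approx}.

(c) Apply (b) to the parent of $U$. In the resulting scheme, $U$ has a main neighbor of level $i$, and $U$ is either a box of level $i$ or a component of $H[A_{i+1}]$. By (R1), (R2) and Claim~\ref{cl:approx}, $w_i=4000L\,b_i\le4000L\,Y_U\le8000L\,\alpha(U)$.
\end{proof}

The next two claims show that pieces have many neighbors. For pieces $U\subseteq P$, let
\[\gamma(P,U):=\sum_{U\subsetneq Q\subseteq P}\frac{w(Q^\circ)}{w(Q)}\qquad\text{and}\qquad\gamma(U):=\gamma(A,U),\]
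where $Q$ ranges over pieces.

\begin{claim}\label{cl:detach}
If $U\subsetneq P$ are pieces, then $\displaystyle|N(U)\cap P|>\frac{\gamma(P,U)\,w(U)}{180L\,\alpha(U)}$.
\end{claim}

\begin{proof}
For each $x\in N(U)\cap P$ in turn, delete the edges between $x$ and $U$, and lower $r(x)$ by $2\alpha(U)$. By Claim~\ref{cl:basic}(b), \eqref{e:part} and Claim~\ref{cl:approx}, $U$ enters the recursion only through a summand with values in $[0,2\alpha(U)]$. The operations in~\eqref{e:W} and~\eqref{e:X} are monotone and commute with adding a constant. So, in the scheme in which $x$ is a main vertex, the edge deletion raises $W_{\lambda(x)}(\bI,I)$ by at most $2\alpha(U)$ when $x\in I$, and leaves it unchanged otherwise. The lower reward cancels this rise. Hence (S3) still holds and $Y_A$ does not increase.

Every piece $Q$ with $U\subsetneq Q\subseteq P$ has now lost $U$. By superadditivity and~\eqref{e:ent}, $\mathcal E(A)$ has decreased by at least $\gamma(P,U)w(U)$. So $\Phi_s$ has changed by at least
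\[\frac{\gamma(P,U)\,w(U)}{30L}-6\alpha(U)\,|N(U)\cap P|.\]
This must be negative, because the new state has fewer edges.
\end{proof}

We call a piece $U\ne A$ \dfn{ordinary} if, for all $m\in\mathcal M$ and $y>0$, whenever $U$ has at least $m$ vertices of weight at least $y$, so does $A\less U$. A piece inside an ordinary piece is ordinary. Two disjoint pieces cannot both violate this condition for the same $m$, since the one with the larger threshold $y$ supplies $m$ vertices outside the other. Hence the pieces that are not ordinary are covered by at most $2\ell$ chains under inclusion.

\begin{claim}\label{cl:separate}
Let $U_1,\dots,U_q$ be pairwise disjoint ordinary pieces, where $q\ge1$. Let $B\subseteq A$ be disjoint from them, and suppose $|N(U_a)\less B|\le\kappa$ for each $a\in[q]$. Then
\[\sum_{a=1}^q\gamma(U_a)\,w(U_a)<36L\,w(B).\]
In particular, every ordinary piece has more than $\kappa$ neighbors.
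\end{claim}

\begin{proof}
Suppose the inequality fails. Let $O:=A\less(B\cup U_1\cup\dots\cup U_q)$ and $Z_a:=N(U_a)\less B$. Restricting the scheme gives $q+1$ states, with partitions $(O,Z)$ and $(U_a,Z_a)$. We shall modify them so that one is $s$-bad. We first show that
\begin{equation}\label{e:beta}
\beta_{|Z|}(O\cup B)+\sum_a\beta_{|Z_a|}(U_a)\ge\beta_{|Z|}(A).
\end{equation}
Fix $y>0$. Let $n_0$ and $n_a$ count the vertices of weight at least $y$ in $O\cup B$ and in $U_a$, respectively, and let $d_a:=|N(U_a)\cap O|\le\kappa$. By Claim~\ref{cl:basic}(b), $n_0\ge d_a$ whenever $n_a>0$. Define the \dfn{excess} of a function $f$ to be $\sum_{a\ge0}f(n_a)-f(\sum_{a\ge0}n_a)$. Since $|Z_a|\le|Z|+d_a$, it suffices to show that $f_{|Z|}$ has excess at least $\sum_{a\ge1}d_a\min(n_a,\nu)$.

The first term of $f_{|Z|}$ has non-negative excess. The second is concave and equals $2\kappa n-\binom n2$ for $n\le2\kappa$. Splitting off $n_1,\dots,n_q$ one at a time, we see that its excess is at least the sum of $d_an_a$ over all $a\ge1$ with $n_a\le\kappa$. For $m\in\mathcal M$, let $c_m$ count the indices $a\ge1$ with $n_a\ge m$. Then $\min(n,m)$ has excess at least $mc_m/2$. This is clear if $c_m\ne1$, and holds for $c_m=1$ because the pieces are ordinary. So the third term has excess at least $2\kappa\sum_mmc_m$, which is at least the sum of $\kappa\min(n_a,\nu)$ over all $a\ge1$ with $n_a>\kappa$. This proves~\eqref{e:beta}.

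Let $\Sigma:=\sum_a\sum_{u\in U_a}w(u)|N(u)\cap O|$. Splitting $A$ into $O\cup B,U_1,\dots,U_q$ decreases the total of $\mathcal E$ by at least $\sum_a\gamma(U_a)w(U_a)$, by~\eqref{e:ent}. Using~\eqref{e:beta} and then deleting $B$, we find that the potentials $\Psi$ of the $q+1$ states sum to at least
\begin{equation}\label{e:split}
\Psi+\frac{4\Sigma}k+\frac1{30L}\sum_a\gamma(U_a)w(U_a)-\frac65w(B)\ge\Psi+\frac{4\Sigma}k.
\end{equation}

We turn to the values. For each $a$, consider the random subsets $J_a$ of $N(U_a)\cap O$ that contain each vertex with probability at most $3/k$, and choose one minimizing $\E\,Y_{U_a}(N(J_a))$. Let $\mu$ be the sum of these minima, and fix $0<\varepsilon<\Phi_s$. For rewards $r'\le r$ on $O$ and $\sigma\in[0,1]$, let $Y(r',\sigma)$ be the value of the scheme on $A\less B$, computed with $r'$ on $O$ and with each summand $X_i^{U_a}$ from~\eqref{e:part} multiplied by $\sigma$. This is a smooth non-negative function, so
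\[3r'(O)-k_sY(r',\sigma)+(k_s\mu-\varepsilon)\sigma\]
attains its maximum. At a maximum, $\partial Y/\partial r'(x)\le3/k_s\le3/k$ for all $x\in O$, because $r'(x)$ may be lowered.

By the chain rule, $\partial Y/\partial\sigma$ is the sum over $a$ of the expectation of $X_i^{U_a}$ along a run leading to $U_a$. Such a run starts in the outermost scheme. On reaching a box that contains $U_a$, it forgets $j$ entries with the probability $q_j$ from the proof of Claim~\ref{cl:concave}, adds the neighbors of the remaining entries to $D$, and continues in that box. Again by the chain rule, this run chooses a given $x\in N(U_a)\cap O$ with probability $\partial Y/\partial r'(x)$. By~\eqref{e:part} and the definition of $\mu$, we get $\partial Y/\partial\sigma\ge\mu$ at the maximum. Hence the maximum has $\sigma=0$. Comparing it with the point $(r,1)$ gives
\begin{equation}\label{e:rewards}
3r'(O)-k_sY(r',0)-k_s\mu\ge3r(O)-k_sY_A-\varepsilon.
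\end{equation}

Give the state $(O,Z)$ the rewards $r'$, so that its value is $Y(r',0)$. From each state $(U_a,Z_a)$ delete $U_a\cap N(J_a)$. The values of these $q$ states then have expected sum $\mu$. By Claim~\ref{cl:psi}, the deletions decrease the sum of the potentials $\Psi$ by at most $\frac65\cdot\frac3k\Sigma\le\frac4k\Sigma$ in expectation. By~\eqref{e:split} and~\eqref{e:rewards}, the potentials $\Phi_s$ of the $q+1$ states have expected sum at least $\Phi_s-\varepsilon>0$. So in some outcome one of them is $s$-bad, contrary to the minimality of $|A|$. The last assertion is the case $q=1$ and $B=\es$.
\end{proof}

We say that a set \dfn{hits} a piece $U$ if it meets $N(U)$. Our aim is to find a set of small weight that hits every piece other than $A$. We begin with a crude bound, which will be applied only to a small random family of pieces.

\begin{claim}\label{cl:inner}
For every piece $P\ne A$, some subset of $A$ of weight $O(L^4)\,\alpha(P)$ hits every piece contained in $P$.
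\end{claim}

\begin{proof}
Let $\rho(U):=w(U)/\alpha(U)$, so that $1\le\rho(U)\le200k$ by~\eqref{e:crude}. It suffices to hit the pieces $U\subseteq P$ with $\rho(U)\ge\rho(P)/2$ by a set of weight $O(L^3)\alpha(P)$. Indeed, we can then repeat the argument inside the maximal pieces $U\subseteq P$ with $\rho(U)<\rho(P)/2$. These are pairwise disjoint, and the repetition ends after $O(L)$ rounds.

Let $\theta:=1440L^2/\rho(P)$. For each piece $Q\subseteq P$, put $\gamma_Q:=\gamma(P,Q)+w(Q^\circ)/w(Q)$, and select each vertex of $Q^\circ$ independently with probability $\min(1,\theta/\gamma_Q)$. The expected weight selected is
\[\sum_{v\in P}w(v)\sum_{v\in Q\subseteq P}\frac{w(Q^\circ)}{w(Q)}\min\Big(1,\frac\theta{\gamma_Q}\Big)\le w(P)\int_0^M\min\Big(1,\frac\theta y\Big)dy=O(L)\,\theta\,w(P)=O(L^3)\,\alpha(P).\]
Let $U\subsetneq P$ with $\rho(U)\ge\rho(P)/2$. Each vertex in $N(U)\cap P$ is selected with probability at least $\min(1,\theta/\gamma(P,U))$. By Claim~\ref{cl:detach}, the probability that $U$ is not hit is at most $\exp(-\theta\rho(U)/(180L))\le t^{-4}$. For $P$, and for each such $U$ that is not hit, add the neighbor given by Claim~\ref{cl:basic}(c). By~\eqref{e:all}, this adds expected weight $O(L)\alpha(P)$.
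\end{proof}

\begin{claim}\label{cl:tops}
There exist a set $B^*\subseteq A$ with $w(B^*)=O(k/L^2)\,\alpha$ and a family $\mathcal P$ of pieces with $\sum_{P\in\mathcal P}\alpha(P)=O(L^5)\,\alpha$ such that every ordinary piece $U$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $|N(U)\cap B^*|\ge\kappa/2$.
\item[(ii)] $|N(U)\less P|\ge\kappa/2$ for some $P\in\mathcal P$ with $U\subseteq P$.
\end{enumerate}
\end{claim}

\begin{proof}
Call a piece $U$ \dfn{thin} if $w(U)\le k\,\alpha(U)/L^2$. The union of the thin pieces has weight at most $k\alpha/L^2$. Let $\mathcal Q$ be the family of pieces that properly contain a piece $U$ with $\gamma(U)\le L^{-2}$. Then
\[\sum_{Q\in\mathcal Q}w(Q^\circ)=\sum_{v\in A}w(v)\sum_{v\in Q\in\mathcal Q}\frac{w(Q^\circ)}{w(Q)}\le\frac{w(A)}{L^2}.\]
Let $B^*$ be the union of the thin pieces and the heads of the members of $\mathcal Q$. It has the required weight by~\eqref{e:crude}.

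Let $\mathcal G_0$ consist of the maximal ordinary pieces with $\gamma(U)>L^{-2}$. Given $\mathcal G_{i-1}$, form $\mathcal G_i$ by taking, for each $P\in\mathcal G_{i-1}$, the maximal pieces $U\subsetneq P$ with $|N(U)\less P|<\kappa/2$. Let $B_i$ be the union of the sets $N(U)\cap P$ over all these pairs. Then $B_i$ lies in the union of $\mathcal G_{i-1}$ and avoids the union of $\mathcal G_i$, so the sets $B_i$ are pairwise disjoint. Let $\mathcal G:=\bigcup_{i\ge0}\mathcal G_i$. All its members are ordinary and have $\gamma(U)>L^{-2}$. Applying Claim~\ref{cl:separate} to each non-empty $\mathcal G_i$ with $i\ge1$ and to $B_i$, we get
\[\sum_{U\in\mathcal G}w(U)\le(1+36L^3)\,w(A).\]
Let $\mathcal P$ consist of $A$, the maximal thin pieces, and the members of $\mathcal G$ that are not thin. By~\eqref{e:crude}, $\sum_{P\in\mathcal P}\alpha(P)\le2\alpha+(L^2/k)(1+36L^3)w(A)=O(L^5)\alpha$.

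Now let $U$ be ordinary, so that $|N(U)|>\kappa$ by Claim~\ref{cl:separate}. If $\gamma(U)\le L^{-2}$, then $N(U)\cap A\subseteq B^*$, and so either (i) holds or (ii) holds with $P=A$. If $U$ lies in a maximal thin piece $P$, then $P\subseteq B^*$, and again (i) or (ii) holds. Otherwise $U$ lies in some member of $\mathcal G$. The smallest such member $P$ is not thin, and it satisfies (ii) by the construction of $\mathcal G$.
\end{proof}

The last claim is a weighted form of the argument of Duchet and Meyniel~\cite{DM82}. It uses induced paths in the manner of Reed and Seymour~\cite{RS98}. Note that an induced forest in $H[A]$ has weight at most $2\alpha$.

\begin{claim}\label{cl:connect}
Suppose $S\subseteq V(H)$ hits every piece other than $A$. Then there is a connected set $T\supseteq S$ with $A\subseteq T\cup N(T)$ and $w(T\cap A)\le w(S\cap A)+(2|S\cap Z|+4)\,\alpha$.
\end{claim}

\begin{proof}
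Start with $T:=\{v_0\}$, where $v_0\in A^\circ$. For each $z\in S\cap Z$, add $z$ and an induced path in $H[A]$ from $v_0$ to a neighbor of $z$. This is possible by Claim~\ref{cl:basic}(a). From now on, add each vertex of $S$ to $T$ as soon as it has a neighbor in $T$.

Suppose no such vertex can be added and $A\less(T\cup N(T))$ is non-empty. Let $U$ be one of its components, and let $u\in U$ have least level. Every vertex in $N(U)\cap A$ lies in $N(T)$, so $S$ does not meet $N(U)$. Since $v_0\notin U$, it follows that $U$ is not a piece. Hence some $x\in N(U)\cap A$ has $\lambda(x)\ge\lambda(u)$. Then $x$ lies in the piece whose head contains $u$, and so $w(x)\le w(u)$ by Claim~\ref{cl:basic}(b). Add to $T$ the vertex $x$ and an induced path in $H[U]$ from a neighbor of $x$ to $u$.

Repeat until $A\subseteq T\cup N(T)$ and $S\subseteq T$. The paths added in these rounds are pairwise anticomplete, so their total weight is at most $2\alpha$. Their ends $u$ form an independent set, so the vertices $x$ have total weight at most $\alpha$.
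\end{proof}

We are now ready to find an $(s-1)$-bad state. Let $B^*$ and $\mathcal P$ be as in Claim~\ref{cl:tops}. Form $R$ by selecting each vertex of $H$ independently with probability $p:=22\ell/\kappa$, and form $R^*$ by selecting each vertex of $B^*$ independently with probability $8L/\kappa$. By~\eqref{e:crude} and Claim~\ref{cl:tops},
\[\E\,w(R\cap A)=p\,w(A)\le4\cdot10^6\ell^2\alpha,\qquad\E|R\cap Z|\le22\ell,\qquad\E\,w(R^*)\le\alpha.\]

Fix $P\in\mathcal P$ and consider the pieces $U\subseteq P$ with $|N(U)\less P|\ge\kappa/2$. Say that such a piece is \dfn{$P$-missed} if $R$ avoids $N(U)\less P$. This event has probability $\pi(U)\le e^{-p\kappa/2}=L^{-11}$. Let $\pi^-(U)$ be the corresponding probability for the parent of $U$, with $\pi^-(P):=0$. The set $N(U)\less P$ can only shrink as $U$ shrinks, so $U$ is a maximal $P$-missed piece with probability $\pi(U)-\pi^-(U)$. For each $y$, the pieces with $\pi^-(U)\le y<\pi(U)$ are pairwise disjoint. Integrating over $y$, we obtain
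\[\sum_U\big(\pi(U)-\pi^-(U)\big)\,\alpha(U)\le L^{-11}\alpha(P).\]
Let $\mathcal U$ consist of the maximal $P$-missed pieces for all $P\in\mathcal P$, together with the pieces that satisfy Claim~\ref{cl:tops}(i) and are not hit by $R^*$. A piece satisfying (i) fails to be hit by $R^*$ with probability at most $t^{-4}$. By~\eqref{e:all} and Claim~\ref{cl:tops},
\[\E\sum_{U\in\mathcal U}\alpha(U)\le L^{-11}\sum_{P\in\mathcal P}\alpha(P)+t^{-4}M\alpha=O(L^{-6})\,\alpha.\]
Every ordinary piece that is not hit by $R\cup R^*$ lies in a member of $\mathcal U$. To each member $U\ne A$ of $\mathcal U$ we apply Claim~\ref{cl:inner}. If $A\in\mathcal U$, we also apply it to the pairwise disjoint pieces whose parent is $A$. The resulting sets have expected total weight at most $\alpha$.

The pieces that are not ordinary are covered by at most $2\ell$ chains. For each chain, take an induced path in $H[A]$ from a vertex of $A^\circ$ to the smallest member. This path hits every member other than $A$ and has weight at most $2\alpha$. Let $S$ be the union of $R$, $R^*$, the sets from Claim~\ref{cl:inner} and these paths. Then $S$ hits every piece other than $A$, and the set $T$ given by Claim~\ref{cl:connect} satisfies
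\[\E\,w(T\cap A)\le p\,w(A)+O(\ell)\,\alpha.\]

Restrict the state to $H':=H[N(T)]$. By~\eqref{e:step}, $h_d(H')\le s-1$. The vertices lost from $A$ are those in $T$. A vertex $z\in Z$ is lost only if $z\in R$ or $z$ has no neighbor in $R$. By Claim~\ref{cl:basic}(a), this has probability at most $p+e^{-p\nu}\le2p$, and losing $z$ decreases $\Psi$ by at most $4w(A)/k$. By Claim~\ref{cl:psi}, the expected decrease of $\Psi$ is therefore at most
\[\frac65\,\E\,w(T\cap A)+\frac{8p\kappa}{k}\,w(A)\le10^7\ell^2\alpha.\]
Fix an outcome in which the decrease is at most $10^7\ell^2\alpha$. The value of the scheme has not increased, and $Y_A\ge\alpha_r(A)\ge\alpha/2$ by Claims~\ref{cl:approx} and~\ref{cl:basic}(a). Hence the potential $\Phi_{s-1}$ of the new state is at least
\[\Psi-10^7\ell^2\alpha-k_{s-1}Y_A=\Phi_s+\frac kt\,Y_A-10^7\ell^2\alpha>0.\]
Thus the new state is $(s-1)$-bad, contrary to the choice of $s$. This contradiction proves Theorem~\ref{t:main}.\hfill$\square$

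\end{document}
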